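\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spl}{\operatorname{spl}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\rX}{\mathsf X}
\newcommand{\rY}{\mathsf Y}
\newcommand{\BG}{\mathcal BG}
\newcommand{\rs}{\mathsf s}
\newcommand{\rt}{\mathsf t}
\newcommand{\rr}{\mathsf r}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}

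\title{On the Homotopy Fixed Locus as an Ordinary Fixed Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a compact Lie group acting smoothly on a separated differentiable stack $\cM$.
Parasporo proved that $\cM^{hG}$ is a separated differentiable stack, quasi-representable over $\cM$, with local sectors indexed by conjugacy classes of splittings of the isotropy extension.
We give a shorter proof. The pullback of $\cM^{hG}$ to an atlas is the ordinary fixed set of a $G$-action on a manifold of continuous maps, and Bochner's averaging argument applies to it.
The same argument produces the local model.
Neither the linearization theorem for proper groupoids nor the rigidity of homomorphisms is assumed, and differentiability is obtained without separatedness.
\end{abstract}

\section*{Introduction}

When a compact Lie group $G$ acts smoothly on a manifold $M$, the set $M^G$ is a submanifold for a simple reason: averaging a chart at a fixed point makes the action linear \cite{Boc45}. On a differentiable stack $\cM$, a \emph{homotopy fixed point} is an object $x$ together with isomorphisms
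\[
\beta_g:g\cdot x\longrightarrow x
\]
that are multiplicative in $g$. These form the stack $\cM^{hG}$, introduced in the algebraic setting by Romagny \cite{Rom05}. Its smoothness appears to be a different kind of problem, since multiplicativity is a system of nonlinear equations for $\beta$.

Parasporo solves this problem for separated $\cM$ and describes $\cM^{hG}$ locally \cite[Theorem~3.17]{Par26}. That proof, the only one we know of, starts from the linearization theorem for proper Lie groupoids \cite{Zun06,CS13} and adapts the slice to $[\cM/G]\to\BG$ by parallel transport. It then invokes the structure of spaces of homomorphisms \cite{Sch18,Rez18}, extends it to smooth families by solving a differential equation, computes the fixed locus of a quotient stack with torsors, and glues the resulting charts.

We reduce the problem to the case of manifolds. In a groupoid presenting $[\cM/G]$, consider \emph{all} continuous families of arrows $a(g)$ of degree $g$ with a common source and with $a(e)$ a unit. The group acts on them by
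\begin{equation}\label{eq:shift}
(h\cdot a)(g)=a(gh)\,a(h)^{-1},
\end{equation}
and multiplicativity says exactly that $a$ is a fixed point. One averaged chart (Lemma~\ref{lem:chart}) therefore gives a global atlas of $\cM^{hG}$, and the tangent space of this atlas gives the sectors. The same chart, with an isotropy group in place of $G$, gives a slice that lies over $\BG$ by construction. This replaces all the steps listed above and proves the whole of Parasporo's theorem (Theorem~\ref{thm:main}). Apart from basic facts on Lie groupoids and stacks, we use only Haar measure, the manifold structure on a space of continuous maps, and the inverse function theorem in Banach spaces. In particular we prove the slice theorem that we need. For trivial $G$ it is the theorem of Zung \cite{Zun06}, conjectured by Weinstein and reproved in \cite{CS13,dHF18}.

Several ingredients have earlier sources. For loops in a Lie group, \eqref{eq:shift} is the rotation action on the based loop group, whose fixed points are well known to be the homomorphisms \cite{AP83}. The quotient $a(gh)a(h)^{-1}$ also drives Zung's iteration, which concerns maps in the opposite direction, from the groupoid to the group. Zung reports that Weinstein had proposed iterated averaging of maps from the group to bisections \cite[\S~2.2]{Zun06}. Bochner's theorem has known Banach versions (see \cite{DR20}), and manifolds of maps are used to present mapping stacks in \cite{RV16}. Lemma~\ref{lem:smooth} adapts the usual smoothing by convolution, and the cocycle average in Proposition~\ref{prop:splittings} is the classical one, used also in \cite[Theorem~1.17]{Par26}. What we add is the use of the action \eqref{eq:shift} to construct both the atlas and the slice.

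Section~\ref{sec:actions} recalls the definitions. Section~\ref{sec:lifts} studies the action \eqref{eq:shift}, and Section~\ref{sec:hfix} deduces the theorem. For completeness, Section~\ref{sec:fixed} derives the two companion results of \cite{Par26} on the stabilizer-theoretic fixed locus; there we follow the existing argument. Section~\ref{sec:examples} contains two examples.

Our conventions are those of \cite{Par26}. Manifolds are Hausdorff, second countable and, unless called Banach, of finite locally constant dimension. An \emph{atlas} is a representable surjective submersion from a manifold. A morphism to a differentiable stack is \emph{quasi-representable} if its pullback to an atlas is a manifold. A stack is \emph{separated} if the anchor $(\rs,\rt)$ of one, hence every, presenting Lie groupoid is proper. Integrals are taken against normalized Haar measure.

We use the following standard facts on a Lie groupoid $\rY$ \cite[Chapter~5]{MM03}, \cite{BX11}. The map $\rt:\rs^{-1}(x)\to\mathcal O_x$ is a principal bundle for the isotropy group, whose tangent spaces are thus $\ker d\rs\cap\ker d\rt$. This group acts on the \emph{normal representation} $T_xY_0/T_x\mathcal O_x$ by $l\,[d\rs(\eta)]=[d\rt(\eta)]$ for $\eta\in T_lY_1$. If $\psi:V\to Y_0$ is transverse to the orbits, the pullback $\psi^*\rY$ is a Lie groupoid and presents an open substack of the stack presented by $\rY$.

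\section{Group actions and presentations}\label{sec:actions}

Let $G$ act on a differentiable stack $\cM$, with unitor $\iota_x:x\to e\cdot x$ and associator $\alpha_{g,h,x}:g\cdot(h\cdot x)\to(gh)\cdot x$. For $x,y\in\cM(T)$ and a smooth $g:T\to G$, an \emph{arrow $x\to y$ of degree $g$} is an isomorphism $\gamma:g\cdot x\to y$. Such arrows compose by
\[
(h,\delta)(g,\gamma)=\bigl(hg,\ \delta\circ(h\cdot\gamma)\circ\alpha_{h,g,x}^{-1}\bigr),
\]
and $\iota$ identifies those of degree $e$ with the arrows of $\cM$. They form a prestack with stackification $[\cM/G]$, and the degree gives a morphism $[\cM/G]\to\BG$. The action is recovered from it:
\begin{equation}\label{eq:fibre}
\cM\simeq[\cM/G]\times_{\BG}\pt\qquad\text{as $G$-stacks.}
\end{equation}
Indeed, before stackification the right side has objects $(x,g)$, with $G$ translating $g$ on the left, and an arrow $(x,g)\to(y,g')$ is an arrow $x\to y$ of degree $g'^{-1}g$. So $(x,g)\mapsto g\cdot x$ is an equivalence, made equivariant by $\alpha$.

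If $\pi:L\to G$ is a surjective homomorphism of Lie groups with kernel $K$, and $V$ is an $L$-manifold, then $[V/L]\times_{\BG}\pt\simeq[(V\times G)/L]\simeq[V/K]$. The resulting $G$-action on $[V/K]$ is said to be \emph{induced by the extension} $1\to K\to L\to G\to1$.

\begin{definition}[{\cite{Rom05}, \cite[Definition~3.1]{Par26}}]\label{def:hfix}
An object of $\cM^{hG}$ over $T$ is an object $x\in\cM(T)$ with an arrow $\beta_g:x\to x$ of degree $g$, defined over $G\times T$, such that $\beta_{gh}=\beta_g\beta_h$ for the composition above. Morphisms are the arrows of $\cM$ intertwining the $\beta_g$. All these data glue, so $\cM^{hG}$ is a stack. The \emph{evaluation} $\epsilon:\cM^{hG}\to\cM$ forgets $\beta$.
\end{definition}

Fix any atlas $p:X_0\to\cM$, with groupoid $\rX=(X_1\rightrightarrows X_0)$. Put $Y_1=(G\times X_0)\times_{\cM}X_0$, where the first map is $(g,x)\mapsto g\cdot p(x)$, and write $(\rr,\rs,\rt):Y_1\to G\times X_0\times X_0$ for the projections. Since $p$ is an atlas, $Y_1$ is a manifold and $(\rr,\rs)$ is a surjective submersion. This manifold represents the arrows of all degrees between objects pulled back from $p$. Hence $\rY=(Y_1\rightrightarrows X_0)$ is a Lie groupoid, $\rr:\rY\to G$ is a homomorphism with kernel $\rX$, and $\rr$ presents $[\cM/G]\to\BG$. This is the Kan presentation of \cite[\S~2.2]{JYC26}.

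We write $\widehat G_x$ for the isotropy group of $\rY$ at $x$, and $\pi_x:\widehat G_x\to G$ for the degree. Its kernel is $H_x=\Aut_{\cM}(x)$. A \emph{splitting at $x$} is a continuous homomorphism $\sigma:G\to\widehat G_x$ with $\pi_x\sigma=\id_G$, and $\spl(\pi_x)$ is the set of these. A \emph{smooth family of splittings} over $T$ is a smooth map $T\times G\to Y_1$ whose restriction to each $\{t\}\times G$ is a splitting at some point.

\begin{lemma}\label{lem:dictionary}
\begin{enumerate}[label=(\alph*)]
\item The stack $X_0\times_{\cM}\cM^{hG}$ is the sheaf of smooth families of splittings. Morphisms in $\cM^{hG}$ between such families are given by conjugation with arrows of $\rX$.
\item If $\cM$ is separated, then $(\rr,\rs,\rt)$ is proper. If moreover $G$ is compact, then $\rY$ is proper.
\end{enumerate}
\end{lemma}
\begin{proof}
An object of the fiber product over $T$ is uniquely isomorphic to one of the form $(u^*p,\beta)$ with $u:T\to X_0$. By the definition of $Y_1$, the arrow $\beta$ is a smooth map $T\times G\to Y_1$, and Definition~\ref{def:hfix} becomes (a). For (b), lift $(g,x)\mapsto g\cdot p(x)$ locally on $G\times X_0$ to a map into $X_0$. This exhibits $(\rr,\rs,\rt)$, locally on its target, as a base change of the anchor of $\rX$. For compact $G$ the projection to $X_0\times X_0$ is proper as well.
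\end{proof}

\section{The manifold of lifts}\label{sec:lifts}

In this section $\rY=(Y_1\rightrightarrows X_0)$ is any Lie groupoid with a homomorphism $\rr:\rY\to G$ such that $(\rr,\rs):Y_1\to G\times X_0$ is a submersion. We keep the notation $X_1=\rr^{-1}(e)$, $\widehat G_x$, $\pi_x$, $H_x$.

\subsection{Definition and properties}

Let $C$ be a compact Lie group and $\rho:C\to G$ a smooth homomorphism. We shall need two cases: $\rho=\id_G$ and $\rho=\pi_x$.

\begin{definition}
A \emph{lift} of $\rho$ with base point $x\in X_0$ is a continuous map $a:C\to\rs^{-1}(x)$ with $\rr\circ a=\rho$ and $a(e)=1_x$. We write $W_\rho$ for the space of lifts, with the compact-open topology, and $b:W_\rho\to X_0$ for the base point.
\end{definition}

The formula $(h\cdot a)(c)=a(ch)a(h)^{-1}$ defines a jointly continuous left action of $C$ on $W_\rho$, and
\begin{equation}\label{eq:functor}
a(h):b(a)\longrightarrow b(h\cdot a),\qquad a(ch)=(h\cdot a)(c)\,a(h).
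\end{equation}
These identities have two readings. First, $(h,a)\mapsto a(h)$ is a functor $C\ltimes W_\rho\to\rY$. Second, \emph{a lift is fixed by $C$ if and only if it is a homomorphism into an isotropy group}.

We recall the calculus of continuous maps from a compact manifold $C$ to a manifold $M$ \cite[\S~6]{Eel66}, \cite{Eli67}. The space $C^0(C,M)$ is a Hausdorff, second-countable smooth Banach manifold. Its tangent space at $a$ consists of the continuous sections of $a^*TM$. The construction preserves finite products and closed submanifolds of $M$. Evaluation, the inclusion of the constants, precomposition with a smooth map and postcomposition with a smooth map are smooth, with differentials computed pointwise. In particular a smooth map $T\times C\to M$ gives a smooth map $T\to C^0(C,M)$. Also, postcomposition with a submersion is a submersion with complemented kernels, because a surjection of vector bundles over $C$ has a right inverse.

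\begin{lemma}\label{lem:manifold}
The space $W_\rho$ is a Banach submanifold of $C^0(C,Y_1)$ with complemented tangent spaces. Each $h\in C$ acts smoothly on it, and $b$ is a submersion.
\end{lemma}
\begin{proof}
Without the condition on $a(e)$ we get a submanifold $W'$, namely the preimage of $\{\rho\}\times X_0$ under the submersion $C^0(C,Y_1)\to C^0(C,G\times X_0)$. Its tangent vectors at $a$ are the sections $\xi$ with $d\rr(\xi)=0$ and $d\rs(\xi)$ constant. Any $\eta\in T_{a(e)}X_1$ is the value at $e$ of such a section: lift the constant $(0,d\rs(\eta))$ along $a$, and correct the value at $e$ by a section of $\ker d(\rr,\rs)$. Thus evaluation at $e$ is a submersion $W'\to X_1$. The preimage of the units is $W_\rho$, and the restriction of this submersion to it is $b$. Finally, $h$ acts by precompositions followed by division in $\rY$.
\end{proof}

\begin{lemma}[The averaged chart]\label{lem:chart}
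Let $\sigma\in W_\rho$ be fixed by $C$ and put $E=T_\sigma W_\rho$. The induced representation of $C$ on $E$ is strongly continuous. There is an equivariant diffeomorphism $\phi$ from an invariant neighborhood of $\sigma$ onto a neighborhood of $0$ in $E$, with $\phi(\sigma)=0$ and $d\phi_\sigma=\id_E$.
\end{lemma}
\begin{proof}
Choose a smooth $f:Y_1\to\R^n$ that is an immersion along the compact set $\sigma(C)$. On the Banach space $B=C^0(C\times C,\R^n)$, the formula $(hF)(c,c')=F(ch,c'h)$ is a strongly continuous isometric representation. The map
\[
\Theta:W_\rho\longrightarrow B,\qquad \Theta(a)(c,c')=f\bigl(a(c)\,a(c')^{-1}\bigr)
\]
is smooth and equivariant. Its differential at $\sigma$ has a bounded left inverse $P_0:B\to E$. Indeed $d\Theta(\xi)(c,e)=df(\xi(c))$, the bundle map $df$ has a left inverse along $\sigma$, and $E$ is complemented among all sections of $\sigma^*TY_1$. Since $h\xi=P_0(h\,d\Theta(\xi))$, the representation on $E$ is bounded and strongly continuous. Hence
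\[
PF=\int_C h^{-1}P_0(hF)\,dh
\]
is a bounded equivariant left inverse of $d\Theta$. Put $\phi(a)=P(\Theta(a)-\Theta(\sigma))$. This map is equivariant and $d\phi_\sigma=\id_E$, so it is a diffeomorphism on an open set $U\ni\sigma$. Replace $U$ by $\bigcap_h hU$, which is open because $C$ is compact.
\end{proof}

Lifts are only continuous in the group variable. Equivariance restores smoothness.

\begin{lemma}[Smoothness in families]\label{lem:smooth}
Let $T$ be a manifold with a smooth $C$-action, and let $z\mapsto a_z$ be a smooth equivariant map $T\to W_\rho$. Then $(c,z)\mapsto a_z(c)$ is smooth on $C\times T$.
\end{lemma}
\begin{proof}
The set $Q=\{(w,\gamma)\in T\times Y_1\mid b(a_w)=\rt(\gamma)\}$ is a manifold, and $q(c,z)=(cz,a_z(c))$ is a continuous map into it. Fix $(c_0,z_0)$, and choose $f:Y_1\to\R^n$ that is an immersion at $a_{z_0}(c_0)$. For $\chi\in C^\infty(C)$ the map
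\[
A:Q\longrightarrow T\times\R^n,\qquad A(w,\gamma)=\Bigl(w,\int_C\chi(h)\,f\bigl(a_w(h)\gamma\bigr)\,dh\Bigr)
\]
is smooth, since the integral is a bounded linear map on $C^0(C,\R^n)$. As $\chi\,dh$ tends to the point mass at $e$, the differential of $A$ at $q(c_0,z_0)$ tends to that of $(w,\gamma)\mapsto(w,f(\gamma))$. So we may choose $\chi$ for which $A$ is an immersion there. By \eqref{eq:functor} we have $a_{cz}(h)a_z(c)=a_z(hc)$, and therefore
\[
A(q(c,z))=\Bigl(cz,\int_C\chi(hc^{-1})\,f\bigl(a_z(h)\bigr)\,dh\Bigr).
\]
The right side is smooth in $(c,z)$. Composing with a local left inverse of $A$ shows that $q$ is smooth near $(c_0,z_0)$.
\end{proof}

\subsection{Splittings and slices}

\begin{proposition}[The manifold of splittings]\label{prop:splittings}
Let $G$ be compact. The set $Z$ of all splittings at all points of $X_0$ is a manifold, and it represents the sheaf of smooth families of splittings. At a splitting $\sigma$ with base point $x$, every vector in the kernel of $db:T_\sigma Z\to T_xX_0$ is in the image of the differential at the identity of $H_x\to Z$, $k\mapsto k\sigma k^{-1}$.
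\end{proposition}
\begin{proof}
The set $Z$ is the fixed set of $G$ in $W_{\id}$. It is Hausdorff and second countable, and by Lemma~\ref{lem:chart} it is a Banach submanifold with $T_\sigma Z=E^G$.

Let $\xi\in T_\sigma Z$ with $db(\xi)=0$. Differentiating the equations of a splitting shows that $d\rs$, $d\rt$ and $d\rr$ vanish on each $\xi(g)$, and that $\xi$ is a homomorphism $G\to T\widehat G_x$. Thus $\xi(g)=\zeta(g)\sigma(g)$, where $\zeta:G\to\operatorname{Lie}(H_x)$ is continuous and
\[
\zeta(gh)=\zeta(g)+\Ad_{\sigma(g)}\zeta(h).
\]
Integration over $h$ gives $\zeta(g)=\bar\zeta-\Ad_{\sigma(g)}\bar\zeta$ with $\bar\zeta=\int_G\zeta$. So $\xi$ is the velocity of $\exp(\tau\bar\zeta)\,\sigma\exp(-\tau\bar\zeta)$ at $\tau=0$. This proves the last assertion, and shows that $\dim T_\sigma Z\le\dim T_xX_0+\dim H_x$ is finite.

A smooth family over $T$ gives a smooth map $T\to W_{\id}$ with values in $Z$. The converse is Lemma~\ref{lem:smooth} for the trivial action on $T$.
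\end{proof}

\begin{proposition}[The slice]\label{prop:slice}
Let $\rY$ be proper, let $x\in X_0$ and put $L=\widehat G_x$. There are an invariant open ball $V$ about $0$ in the normal representation $N$ at $x$, a map $\psi:V\to X_0$ transverse to the orbits with $\psi(0)=x$, and an isomorphism of Lie groupoids over $V$
\[
\Phi:L\ltimes V\longrightarrow\psi^*\rY,\qquad \Phi(l,0)=l,\qquad \rr(\Phi(l,v))=\pi_x(l).
\]
\end{proposition}
\begin{proof}
Take $C=L$ and $\rho=\pi_x$. The inclusion $\sigma:L\to Y_1$ is a fixed lift; let $E$ and $\phi$ be as in Lemma~\ref{lem:chart}. The map $E\to N$, $\xi\mapsto[db(\xi)]$, is onto by Lemma~\ref{lem:manifold}. It is equivariant, because \eqref{eq:functor} gives $d\rs(\xi(l))=db(\xi)$ and $d\rt(\xi(l))=db(l\xi)$. Average a linear right inverse to get an equivariant one, $\lambda:N\to E$. On a small invariant ball $V\subseteq N$ define
\[
a_v=\phi^{-1}(\lambda v),\qquad \psi(v)=b(a_v),\qquad \Phi(l,v)=\bigl(a_v(l):\psi(v)\to\psi(lv)\bigr).
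\]
The image of $d\psi_0$ is a complement of $T_x\mathcal O_x$. Transversality to the orbits is an open condition, so it holds on $V$ after shrinking. The map $\Phi$ is a functor by \eqref{eq:functor}, is smooth by Lemma~\ref{lem:smooth}, and has the stated degree because $a_v$ lifts $\pi_x$.

It remains to shrink $V$ until $\Phi$ is invertible, by a standard use of properness (compare \cite[Proposition~2.2]{CS13}). Along $L$, the arrow manifold of $\psi^*\rY$ has dimension
\[
\dim Y_1+2\dim V-2\dim X_0=\dim L+\dim V.
\]
Since $\Phi(l,0)=l$ and $\Phi(l,v)$ has source $v$, the map $\Phi$ is injective on the compact set $L\times\{0\}$ and is a local diffeomorphism along it. Hence it is an open embedding on $L\times V'$ for a smaller ball $V'$. The anchor of $\psi^*\rY$ is proper, so it maps the complement of $\Phi(L\times V')$ to a closed subset of $V\times V$. This subset misses $(0,0)$, hence misses $V''\times V''$ for a ball $V''\subseteq V'$. Over $V''$ the functor $\Phi$ is an isomorphism.
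\end{proof}

\section{Homotopy fixed locus stack}\label{sec:hfix}

We return to the groupoids $\rX\subseteq\rY$ of Section~\ref{sec:actions}. Any point of $\cM$ lifts to the atlas, and we denote the lift by the same letter.

\begin{theorem}[Differentiability of the homotopy fixed locus]\label{thm:main}
Let a compact Lie group $G$ act smoothly on a differentiable stack $\cM$.
\begin{enumerate}[label=(\alph*)]
\item The stack $\cM^{hG}$ is differentiable, $\epsilon:\cM^{hG}\to\cM$ is quasi-representable, and
\[
\Aut_{\cM^{hG}}(x,\sigma)\cong C_{H_x}(\sigma):=H_x\cap C_{\widehat G_x}(\sigma).
\]
\item If $\cM$ is separated, so is $\cM^{hG}$.
\item Let $\cM$ be separated and $\pi_x$ surjective, as it is when $x$ underlies a homotopy fixed point $(x,\sigma_0)$. Then $x$ has a $G$-invariant open neighborhood $\cW_x$ that is $G$-equivariantly equivalent to $[V_x/H_x]$. Here $V_x$ is an invariant open ball in the normal representation at $x$, and the action is induced by the extension of compact groups $1\to H_x\to\widehat G_x\to G\to1$. The open substack $\cW_x^{hG}\subseteq\cM^{hG}$ is the countable disjoint union
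\[
\cW_x^{hG}\simeq\coprod_{[\sigma]\in\spl(\pi_x)/H_x}[\,V_x^\sigma/C_{H_x}(\sigma)\,],
\]
where $V_x^\sigma$ is the fixed set of $\sigma(G)$. The point $(x,\sigma_0)$ lies in the sector $[\sigma_0]$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1. The atlas.}
By Lemma~\ref{lem:dictionary}(a) and Proposition~\ref{prop:splittings}, $X_0\times_{\cM}\cM^{hG}$ is the manifold $Z$. So $\epsilon$ is quasi-representable. The map $Z\to\cM^{hG}$ is a base change of $p$, hence an atlas. Its groupoid is the action groupoid $X_1\times_{X_0}Z\rightrightarrows Z$ of conjugation, whose isotropy at $\sigma$ is $C_{H_x}(\sigma)$. This proves (a).

\emph{2. Separatedness.}
The graph of the action is a closed embedding of $X_1\times_{X_0}Z$ in $Z\times_{X_0}X_1\times_{X_0}Z$. The projection from the latter to $Z\times Z$ is a base change of the anchor of $\rX$. So the action groupoid is proper when $\rX$ is, which proves (b).

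\emph{3. The neighborhood.}
Put $L=\widehat G_x$, $K=H_x$ and $\pi=\pi_x$. By Lemma~\ref{lem:dictionary}(b), $\rY$ is proper, so $L$ is compact and Proposition~\ref{prop:slice} applies. It makes $[V/L]$ an open substack of $[\cM/G]$, on which the morphism to $\BG$ is induced by $\pi$. Let $\cW_x$ be its preimage in $\cM$. By \eqref{eq:fibre}, $\cW_x\simeq[V/K]$ with the action induced by the extension. Its atlas $V$ is $p\circ\psi$, and the corresponding groupoid of arrows of all degrees is $\psi^*\rY\cong L\ltimes V$. Since $\pi$ is a surjective submersion, so is the multiplication $(\rs^{-1}(x)\cap X_1)\times L\to\rs^{-1}(x)$. Hence $\rX$ and $\rY$ have the same orbit and the same normal space at $x$. Finally $\cW_x^{hG}=\epsilon^{-1}(\cW_x)$ is open, because $\cW_x$ is a full invariant open substack.

\emph{4. The sectors.}
Apply Proposition~\ref{prop:splittings} to the groupoid $L\rightrightarrows\pt$. It says that $S=\spl(\pi)$ is a manifold, on which $K$ acts smoothly, and that the orbit maps $K\to S$ are submersions. So the orbits are open, countable in number, and of the form $K/K_\sigma$ with $K_\sigma=C_K(\sigma)$. Step~1 for the atlas $V$ gives
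\[
\cW_x^{hG}\simeq[Z_V/K],\qquad Z_V=\{(v,\sigma)\in V\times S\mid v\in V^\sigma\}.
\]
The part of $Z_V$ over the open orbit of $\sigma$ is $K\times_{K_\sigma}V^\sigma$. Indeed, $[k,v]\mapsto(kv,k\sigma k^{-1})$ is a smooth bijection onto it, and local sections of $K\to K/K_\sigma$ give a smooth inverse. The quotient of this part by $K$ is $[V^\sigma/K_\sigma]$, and $(x,\sigma_0)$ is the point $(0,\sigma_0)\in Z_V$. This proves (c).
\end{proof}

\section{Comparison over the fixed locus}\label{sec:fixed}

The \emph{stabilizer-theoretic fixed locus} $\cM^G\subseteq\cM$ is the full substack of those $x\in\cM(T)$ with the following property: for all $T'\to T$ and $g:T'\to G$, the pullback of $x$ has, locally on $T'$, an automorphism of degree $g$ \cite[Definition~2.3]{Par26}. Evaluation factors through a morphism $j:\cM^{hG}\to\cM^G$. Let $X_0^G$ be the set of $x\in X_0$ with $\pi_x$ surjective, and let $|\cM|^G$ be its image in the coarse space.

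The next statement combines \cite[Theorems~2.12 and~3.18]{Par26}. We follow the proofs given there, whose dimension count goes back to \cite[Theorem~4.9]{JYC26}.

\begin{theorem}
Let $G$ be compact and connected, let $\cM$ be separated, and suppose that $\dim H_x$ is locally constant on $|\cM|^G$.
\begin{enumerate}[label=(\alph*)]
\item For every atlas, $X_0^G$ is a closed saturated submanifold representing $X_0\times_{\cM}\cM^G$, and $\rX|_{X_0^G}$ presents $\cM^G$. Thus $\cM^G$ is a separated differentiable stack, it is regular (its isotropy dimension is locally constant), and its inclusion is a quasi-representable closed embedding.
\item Near $x\in X_0^G$, with the notation of the previous proof and $F=V^{L^0}$, the morphism $j$ is $\coprod_{[\sigma]\in S/K}[F/K_\sigma]\to[F/K]$. Each summand is a proper bundle with fiber $K/K_\sigma$.
\item The morphism $j$ is a representable submersion. Its image is the clopen substack where $\pi_x$ splits. It is proper if and only if $\spl(\pi_x)/H_x$ is finite for every $x\in X_0^G$.
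\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1. The local calculation.}
Shrink $V$ so that $\dim K_v=\dim K$ whenever $\pi(L_v)=G$. For such $v$ we have $\dim L_v=\dim K+\dim G=\dim L$, so $v$ is fixed by the identity component $L^0$. Conversely, $L^0\to G$ is a surjective submersion because $G$ is connected, and its local sections show that every map $T\to F$ gives an object of $\cM^G$. Hence $\cW_x^G\simeq[F/K]$. A splitting has image in $L^0$, so $F\subseteq V^\sigma$, and $v\in V^\sigma$ implies $\pi(L_v)=G$. Thus $V^\sigma=F$ for every $\sigma$, and Theorem~\ref{thm:main}(c) gives (b).

\emph{2. The fixed locus.}
The image of $(\rr,\rs,\rt)$ is closed by Lemma~\ref{lem:dictionary}(b), and $x\in X_0^G$ exactly when $(g,x,x)$ lies in it for every $g$. So $X_0^G$ is closed. It is saturated by conjugation. Near $x\in X_0^G$ the submersion $p$ lifts to a map $u$ into $V$ that is transverse to the $K$-orbits, hence to the invariant submanifold $F$. So $X_0^G$ is locally the submanifold $u^{-1}(F)$, and it represents the pullback by step~1. The groupoid of the atlas $X_0^G\to\cM^G$ is the full restriction of $\rX$, which is proper and has the same isotropy groups. This proves (a).

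\emph{3. The comparison.}
By (b), the pullback of $j$ along $T\to[F/K]$, with underlying $K$-torsor $P$, is $P\times_KS\to T$. So the pullback along any $T\to\cM^G$ is a locally trivial bundle, whose fiber at a point mapping to $x$ is the possibly empty manifold $\spl(\pi_x)$. Such a bundle is a submersion with clopen image, and it is proper exactly when its fibers are compact. The $H_x$-orbits in $\spl(\pi_x)$ are open and compact, so this happens exactly when they are finite in number.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Involutions]
For finite $G$ the manifold $W_{\id}$ is finite-dimensional. If $G=\mathbb Z/2$ acts trivially, it is $X_1$, the action \eqref{eq:shift} is inversion, and $Z=\{\gamma\in X_1\mid\gamma=\gamma^{-1}\}$. For the non-separated stack $\cM=[\R/\R^\times]$ this gives $\cM^{hG}\simeq\cM\sqcup\mathcal B\R^\times$.
\end{example}

\begin{example}[Loops]
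Let $G=\Sone$ act trivially on $\mathcal BK$, for a Lie group $K$. Then $W_{\id}$ is the group of continuous based loops in $K$ with the rotation action, and $Z=\hom(\Sone,K)$. For $K=\Sone$ each component of $W_{\id}$ contains one character, and $(\mathcal BK)^{hG}\simeq\coprod_{n\in\mathbb Z}\mathcal B\Sone$.
\end{example}

\end{document}
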